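\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\si{\sigma}
\newcommand\Si{\Sigma}
\newcommand\vphi{\varphi}
\newcommand\cG{\mathcal G}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}
\title[Milnor fibrations along the zero set]{Milnor fibrations of mixed functions at every point of the zero set, and Thom regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oka proved that a strongly non-degenerate, locally tame mixed polynomial has Milnor fibrations at the origin and satisfies Thom's $a_f$-condition. We drop tameness and study the fibration at all nearby points of the zero set. The tubular fibration always exists outside finitely many directions. It exists in all directions, at all points and uniformly in the linear coordinates, if and only if the function is Thom regular, and if and only if it has finitely many critical arguments. It suffices that the critical values which tameness forbids lie on finitely many rays. This is also necessary in two variables, and in general after a radial change of variables. We also give a necessary and sufficient condition for boundary stability.
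\end{abstract}
\maketitle

\section{Preliminary}
Throughout, $f=\sum c_{\nu\mu}z^\nu\bar z^\mu$ is a non-zero mixed polynomial on $\C^n$ with $f(0)=0$, and $V=f^{-1}(0)$. We write $\ip{\cdot}{\cdot}$ for the Euclidean inner product of $\C^n=\R^{2n}$ and $B_r$ for the open ball of radius $r$ about $0$.

\subsection{Normal vectors of the fibers}
For $\al\in S^1$ put $h_\al=\Re(\bar\al f)$. Let $\nabla h_\al$ be its real gradient and $\nabla_jh_\al$ the component in the $z_j$-plane. Put
\[
\si(z)=\min_{\al\in S^1}\|\nabla h_\al(z)\|.
\]
A point is regular for $f$ exactly when $\si>0$. The unit normals of the fiber through it are then the vectors $\nabla h_\al/\|\nabla h_\al\|$.

Suppose that $\si>0$ on $B_r\setminus V$. A stratification of $V\cap B_r$ satisfies the \emph{$a_f$-condition} at $q$ if every limit of unit normals, along a sequence tending to $q$ outside $V$, is orthogonal to the stratum through $q$. We call $f$ \emph{Thom regular} in $B_r$ if some Whitney stratification satisfies this at all its points.

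\begin{Definition}
A number $\om\in S^1$ is a \emph{critical argument} at $q\in V$ if there is a sequence $z_k\to q$ outside $V$ along which $f/|f|\to\om$ and $\si/|f|$ stays bounded. We denote the set of critical arguments by $K(q)$, and put $K_r=\bigcup_{q\in V\cap B_r}K(q)$.
\end{Definition}
This is modeled on the asymptotic critical values of \cite{KOS}.

\subsection{Newton boundary and vanishing coordinate subspaces}
The Newton polyhedron $\Gamma_+(f)$ is the convex hull of the sets $\nu+\mu+\R_{\ge0}^n$ with $c_{\nu\mu}\ne0$. A \emph{weight} is a non-zero vector $P=(p_1,\dots,p_n)$ of non-negative integers. It takes its minimum $d(P)$ on a face $\Delta(P)$, and $f_P$ is the sum of the terms of $f$ on that face. We put
\[
h_{\al,P}=\Re(\bar\al f_P),\qquad I(P)=\{j\mid p_j=0\},\qquad t^Pz=(t^{p_1}z_1,\dots,t^{p_n}z_n).
\]
As in \cite{Oka}, $f$ is \emph{strongly non-degenerate} if $f_P$ has no critical point in $\C^{*n}$ whenever $I(P)=\emptyset$.

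Let $\C^{*I}$ be the set of points whose non-zero coordinates are those indexed by $I$, and let $z_I$ be the projection of $z$ to these coordinates. Put
\[
N(z)=\sum|c_{\nu\mu}z^\nu\bar z^\mu|\ge|f(z)|,\qquad \Si=N^{-1}(0).
\]
Thus $\Si$ is the union of the coordinate subspaces contained in $V$. If $q\in\Si\cap\C^{*I}$ and $I(P)=I$, then $d(P)>0$, and we denote by $f_{P,q}$ the restriction of $f_P$ to $\{b\in\C^{*n}\mid b_I=q\}$.

\begin{Definition}
For $q\in\Si\setminus\{0\}$, let $D(q)\subset\C$ be the set of critical values of all the functions $f_{P,q}$. For the other points of $V$ put $D(q)=\emptyset$. Put $D_r=\bigcup_{q\in V\cap B_r}D(q)$.
\end{Definition}
By homogeneity these sets are invariant under $\R_{>0}$. Oka's \emph{local tameness} \cite[Definition 5]{Oka} says that $D_r=\emptyset$ for small $r$.

We call $f$ \emph{lacunary} if every non-compact face $\Delta(P)$ with $d(P)>0$ can be defined by a weight $P$ for which all terms of $f-f_P$ have $P$-degree at least $d(P)+\max_jp_j$. For $n=2$ this always holds, with $P=(0,1)$ or $(1,0)$. For any $n$, the homeomorphism
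\[
\vphi_k(z)=(z_1|z_1|^{2k},\dots,z_n|z_n|^{2k})
\]
multiplies all exponents $\nu+\mu$ by $2k+1$. Hence $f\circ\vphi_k$ is lacunary for large $k$.

\subsection{Curves}
We use the Curve Selection Lemma, semialgebraic choice, and the generic smoothness of semialgebraic maps \cite{BCR,Milnor}. We also use the Puiseux theorem with a parameter \cite{Paw}: if $g(s,t)$ is a bounded semialgebraic function on $(a,b)\times(0,1)$, then for all but finitely many $s_0$ there is $k\ge1$ such that $g(s,t^k)$ extends analytically to a neighborhood of $(s_0,0)$.

Let $z(t)$ and $\al(t)\in S^1$ be analytic curves with $z(0)\in\Si$ and $z(t)\in\C^{*n}$ for $t>0$. Write $z_j(t)=b_jt^{p_j}+\cdots$ with $b_j\ne0$, and put $d=d(P)$. Then $b_{I(P)}=z(0)$, and along the curve
\begin{equation}\label{exp}
\begin{gathered}
N\asymp t^d,\qquad f=t^d\bigl(f_P(b)+O(t)\bigr),\\
\nabla_jh_{\al(t)}=t^{d-p_j}\bigl(\nabla_jh_{\al(0),P}(b)+O(t)\bigr).
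\end{gathered}
\end{equation}

\section{Milnor fibration}
Let $f$ be strongly non-degenerate. Oka showed that the tubular and spherical Milnor fibrations at the origin exist and are equivalent if $f$ is convenient \cite{OkaMix}, and more generally if $f$ is locally tame \cite[Theorems 9, 10]{Oka}. From local tameness he also deduced the $a_f$-condition and boundary stability \cite[Theorem 20, Lemma 14]{Oka}. The later results on families \cite{EO} and on complete intersections \cite{Inaba} keep the tameness assumption. Bode and Sanchez Quiceno \cite{BS} weaken non-degeneracy for isolated singularities in two variables. Other criteria for Thom regularity are due to Massey \cite{Massey} and, for functions $f\bar g$, to Parameswaran and Tib\u ar \cite{PT}.

When the singularity is not isolated, one needs the fibration at the other points of $V$ too. This does not follow from the fibration at the origin: Tib\u ar's example $z_1|z_2|^2$ fibers at $0$, but it is not open along the $z_1$-axis and is not Thom regular \cite[\S3.3]{Oka}. We determine when the tubular fibration exists at every point.

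For $m\ge1$ let $\cG_m$ be the set of real symmetric $2n\times2n$ matrices with eigenvalues in $[1/m,m]$. For $G\in\cG_m$ put
\[
B^G_\rho(q)=\{z\mid\ip{G(z-q)}{z-q}\le\rho^2\},\qquad S^G_\rho(q)=\partial B^G_\rho(q).
\]
We omit $G$ when it is the identity. Consider two properties of a point $q\in V$.
\begin{itemize}
\item[(T)] For every $m$ there is $\rho_0>0$ such that, for every $\rho_1\in(0,\rho_0]$, there is $\delta>0$ with the following property. If $G\in\cG_m$, $\rho_1\le\rho\le\rho_0$ and $0<|\eta|\le\delta$, then $f^{-1}(\eta)$ is non-singular in $B^G_\rho(q)$ and transverse to $S^G_\rho(q)$.
\item[(S)] For every $m$ there is $\rho_0>0$ such that $f/|f|:S^G_\rho(q)\setminus V\to S^1$ is a smooth fiber bundle for all $G\in\cG_m$ and $0<\rho\le\rho_0$.
\end{itemize}
Property (T) is the Hamm--L\^e condition of \cite[Lemma 7]{Oka}, required in all linear coordinates. By Ehresmann's theorem it says that the maps
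\[
f:B^G_\rho(q)\cap\{0<|f|\le\delta\}\longrightarrow\{0<|\eta|\le\delta\}
\]
are smooth bundles of manifolds with boundary. Since $\cG_m$ is connected, their isomorphism class does not depend on $G,\rho,\delta$.

\begin{Theorem}[Tubular Milnor fibration]\label{main}
Let $f$ be a strongly non-degenerate mixed polynomial. For all sufficiently small $r$ the following are equivalent.
\begin{itemize}
\item[(a)] Property {\rm(T)} holds at every point of $V\cap B_r$.
\item[(b)] $f$ is Thom regular in $B_r$.
\item[(c)] $K_r$ is finite.
\end{itemize}
They are implied by
\begin{itemize}
\item[(d)] $D_r$ is contained in finitely many closed rays from $0$.
\end{itemize}
If $f$ is lacunary, in particular if $n=2$, all four conditions are equivalent. In general, {\rm(d)} holds for some $r$ if and only if every $f\circ\vphi_k$ satisfies {\rm(a)} in some ball.
\end{Theorem}
Condition (d) is strictly weaker than local tameness, already for $n=2$ (Example \ref{ex1}). For a single function of three variables, no condition on the face functions is equivalent to (a) (Example \ref{ex2}). The spherical fibration is treated in Theorem \ref{sphere}.

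\subsection{A gradient inequality}
\begin{Lemma}\label{grad}
There are $r_0,c>0$ such that for $z\in B_{r_0}$ and $\al\in S^1$
\begin{equation}\label{ineq}
\sum_j|z_j|\,\|\nabla_jh_\al(z)\|\ge cN(z),\qquad \|z\|\,\si(z)\ge cN(z).
\end{equation}
In particular $f$ is a submersion on $B_{r_0}\setminus\Si$. Moreover, every $f_P$ is a submersion at the points $b\in\C^{*n}$ with $\|b_{I(P)}\|<r_0$.
\end{Lemma}
\begin{proof}
By continuity it is enough to prove the first inequality on $\C^{*n}$. If it fails for all $r_0$ and $c$, there are curves as in \eqref{exp}, with $z(0)=0$, along which its left side is $o(N)$. Then $I(P)=\emptyset$ and $\nabla h_{\al(0),P}(b)=0$, contrary to strong non-degeneracy. The second inequality follows by Cauchy--Schwarz. For the last assertion, put $z=t^Pb$ in the first inequality, divide by $t^{d(P)}$ and let $t\to0$.
\end{proof}
From now on $0<r\le r_0$.

\begin{Lemma}\label{KD}
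For $q\in V\cap B_{r_0}$ we have $K(q)\subset D(q)\cap S^1$. Equality holds if $f$ is lacunary.
\end{Lemma}
\begin{proof}
Let $\om\in K(q)$. Since $\C^{*n}$ is dense, there are a constant $C$ and curves $\al(t)$ and $z(t)\in\C^{*n}$, with $z(0)=q$, along which $\|\nabla h_\al\|<C|f|$ and $f/|f|\to\om$. By \eqref{ineq},
\[
cN\le C\|z\|\,|f|\le C\|z\|N.
\]
Hence $q\in\Si\setminus\{0\}$ and $|f|\asymp N$. By \eqref{exp}, $f_P(b)$ is a positive multiple of $\om$. Also $\nabla h_\al=O(t^d)$, which forces $\nabla_jh_{\al(0),P}(b)=0$ whenever $p_j>0$. Thus $\om\in D(q)$.

Now let $f$ be lacunary and let $b$ be a critical point of $f_{P,q}$, with $P$ chosen as in the definition. Take $\al$ with $\nabla_jh_{\al,P}(b)=0$ for all $j\notin I(P)$. The terms of $f-f_P$ contribute $O(t^d)$ to the gradient at $t^Pb$. Therefore
\begin{equation}\label{lac}
\nabla h_\al(t^Pb)=O(t^d).
\end{equation}
If $f_P(b)\ne0$, this gives $f_P(b)/|f_P(b)|\in K(q)$.
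\end{proof}

\subsection{Limits of normal vectors}\label{limits}
In this subsection we use only the following consequence of \eqref{ineq}:
\begin{equation}\label{weak}
\si\ge c'|f|\quad\text{on }B_{r_0},\qquad c'>0.
\end{equation}
Let $E$ be the set of tuples $(z,\al,\om,\xi,\la)$ with $z\in B_{r_0}\setminus V$, $\al\in S^1$ and
\[
\om=\frac{f(z)}{|f(z)|},\qquad \xi=\frac{\nabla h_\al(z)}{\|\nabla h_\al(z)\|},\qquad \la=\frac{|f(z)|}{\|\nabla h_\al(z)\|}.
\]
It is semialgebraic, and it is bounded by \eqref{weak}. Let $E_r$ be the set of points $(p,\al,\om,\xi,\la)$ of its closure with $p\in V\cap B_r$. The pairs $(p,\xi)$ occurring in $E_r$ are all the limits of unit normals. The set $K_r$ is the image of $E_r\cap\{\la>0\}$ under $\om$.

By an \emph{arc} we mean a semialgebraic $C^1$ map on an open interval. The next identity ties the failure of the $a_f$-condition to the rotation of the argument.

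\begin{Lemma}\label{key}
Along every arc in $E_r$,
\[
|\ip{\xi}{\dot p}|=\la\,|\dot\om|.
\]
\end{Lemma}
\begin{proof}
Differentiating $f=|f|\om$, we obtain on $E$ the identity of $1$-forms
\begin{equation}\label{form}
\ip{\xi}{dz}=\la\,\Re(\bar\al\om)\,d\log|f|+\la\,\Re(\bar\al\,d\om).
\end{equation}
Let $\gamma(s)$ be the arc. Choose a semialgebraic map $\Gamma(s,t)\in E$ with $\|\Gamma(s,t)-\gamma(s)\|<t$. Apply the Puiseux theorem to its components and to $|f|\circ\Gamma$. For a dense set of $s_0$, after a substitution $t\mapsto t^k$, the map $\Gamma$ is analytic near $(s_0,0)$ and
\[
|f|\circ\Gamma=t^eu(s,t),\qquad e\ge1,
\]
with $u$ analytic and positive.

Pull \eqref{form} back by $\Gamma$. The $dt$-component shows that $\la\Re(\bar\al\om)e/t$ is bounded, so $\la\Re(\bar\al\om)=0$ at $t=0$. The $ds$-component at $t=0$ then reads $\ip{\xi}{\dot p}=\la\Re(\bar\al\dot\om)$. If $\la\ne0$, then $\al=\pm i\om$, and so $|\Re(\bar\al\dot\om)|=|\dot\om|$. This proves the identity for a dense set of $s$, and by continuity for all $s$.
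\end{proof}

The following is a standard fact on isotropic sets; compare \cite[\S8.3]{KS}.

\begin{Lemma}\label{strat}
For a semialgebraic set $Z\subset E_r$ the following are equivalent.
\begin{enumerate}
\item $V\cap B_r$ has a Whitney stratification such that, at every point of $Z$, the vector $\xi$ is orthogonal to the stratum through $p$.
\item $\ip{\xi}{\dot p}=0$ along every arc in $Z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Assume (1). Every interval of parameters contains a subinterval on which $p(s)$ stays in one stratum. So (2) holds on a dense set, hence everywhere.

Assume (2). Let $Y$ be a closed semialgebraic subset of $V\cap B_r$, of dimension $k$. Let $Y'$ consist of the points $p$ at which $Y$ is not a smooth $k$-manifold, or over which $Z$ has a point with $\xi\not\perp T_pY$. If $\dim Y'=k$, then over an open piece of $Y$ there is a smooth semialgebraic section of $Z$ with $\xi\not\perp T_pY$. Its restriction to a suitable arc contradicts (2). Hence $\dim Y'<k$.

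Start with $Y=V\cap B_r$, take $Y\setminus\overline{Y'}$ as a stratum, and repeat with $\overline{Y'}$. Any Whitney refinement of the resulting partition satisfies (1).
\end{proof}

We shall use one more observation. If $e,\xi$ are unit vectors with $\ip{e}{\xi}\ge\varepsilon>0$, then
\begin{equation}\label{matrix}
G=\mathrm{Id}-e\,e^{T}+\ip{e}{\xi}^{-1}\xi\,\xi^{T}
\end{equation}
is positive definite and $Ge=\xi$. By compactness, $G\in\cG_m$ for some $m$ depending only on $\varepsilon$. Conversely, $\ip{Ge}{e}\ge m^{-2}\|Ge\|$ for all $G\in\cG_m$ and all unit vectors $e$.

\begin{Proposition}\label{abc}
For every mixed polynomial satisfying \eqref{weak}, conditions {\rm(a)}, {\rm(b)} and {\rm(c)} are equivalent.
\end{Proposition}
\begin{proof}
Call an arc in $E_r$ \emph{bad} if $\ip{\xi}{\dot p}\not\equiv0$. By Lemma \ref{strat}, (b) fails exactly when there is a bad arc.

By Lemma \ref{key}, a bad arc has a subarc on which $\la>0$ and $\dot\om\ne0$, so $K_r$ is infinite. Conversely, if the semialgebraic set $K_r$ is infinite, it contains an interval of $S^1$. A subinterval lifts to an arc in $E_r\cap\{\la>0\}$, which is bad by Lemma \ref{key}. Thus (b) and (c) are equivalent.

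Suppose that (T) fails at $q\in V\cap B_r$ for some $m$. For each small $\rho_0$, take a limit of points of tangency with $\rho_1\le\rho\le\rho_0$ and $\eta\to0$. Changing the sign of $\al$ if necessary, we get points of $E_r$ with $p\ne q$ arbitrarily near $q$ and
\[
\ip{\xi}{p-q}\ge m^{-2}\|p-q\|.
\]
Select a semialgebraic curve of such points with $p(s)\to q$. The vectors $\dot p$ and $p-q$ have the same limit direction, so this curve is a bad arc.

Conversely, take a bad arc, oriented so that $\ip{\xi}{\dot p}>0$ at $s_0$, and put $q=p(s_0)$. There is $\varepsilon>0$ such that $\ip{\xi(s)}{p(s)-q}>\varepsilon\|p(s)-q\|$ for all $s>s_0$ near $s_0$. Fix such an $s$. The points of $E$ near the corresponding point of the arc satisfy $\ip{\xi}{z-q}>\varepsilon\|z-q\|$. By \eqref{matrix}, the fiber through $z$ is tangent at $z$ to some $S^G_\rho(q)$ with $G\in\cG_m$, where $m$ depends only on $\varepsilon$. As $z\to p(s)$ we have $0\ne f(z)\to0$, while $\rho$ stays comparable to $\|p(s)-q\|$. Since $s$ is arbitrarily near $s_0$, (T) fails at $q$.
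\end{proof}

\subsection{The tubular fibration}
\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{abc} gives the equivalence of (a), (b), (c). Lemma \ref{KD} shows that (d) implies (c), and gives the converse for lacunary $f$.

The map $\vphi_k$ is a diffeomorphism of each factor $\C^*$, and $(f\circ\vphi_k)_P=f_P\circ\vphi_k$. So $f\circ\vphi_k$ is strongly non-degenerate, and its set $D(q)$ is the set $D(\vphi_k(q))$ of $f$. Hence (d) holds in some ball for $f$ if and only if it does for $f\circ\vphi_k$. As $f\circ\vphi_k$ is lacunary for large $k$, the last assertion follows.
\end{proof}

Lemma \ref{key} also describes what remains of the fibration when these conditions fail. Fix $q\in V\cap B_{r_0}$. Call $\om\in S^1$ a \emph{wall of radius $\rho$} if it is a limit of $f/|f|$ along critical points of $f|_{S_\rho(q)}$ with $0\ne f\to0$.

\begin{Theorem}\label{walls}
Let $f$ be any strongly non-degenerate mixed polynomial and let $q\in V\cap B_{r_0}$. There are $\rho_0>0$ and smooth functions $\om_1,\dots,\om_l:(0,\rho_0)\to S^1$, $l\ge0$, whose values at $\rho$ are the walls of radius $\rho$. They satisfy
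\[
|\om_i'(\rho)|\ge\frac{c}{\|q\|+\rho}.
\]
If $L\subset S^1$ is closed, connected and contains no $\om_i(\rho)$, then for small $\delta$ the map $f|_{B_\rho(q)}$ is a locally trivial fibration, with possibly empty fiber, over the sector $(0,\delta]\cdot L$.
\end{Theorem}
\begin{proof}
For small $\rho$, the set $W$ of pairs $(\rho,\om)$ with $\om$ a wall of radius $\rho$ is the image of the semialgebraic subset of $E_{r_0}$ on which $\rho=\|p-q\|>0$ and $\xi=(p-q)/\rho$. On this subset $\ip{\xi}{\dot p}=\dot\rho$, and $\la\le(\|q\|+\rho)/c$ by \eqref{ineq}. Every arc in $W$ lifts to it outside finitely many points. So Lemma \ref{key} gives
\[
c\,|\dot\rho|\le(\|q\|+\rho)\,|\dot\om|
\]
along arcs in $W$. Thus $W$ contains no segment on which $\om$ is constant, and $\dim W\le1$. Over a small interval $(0,\rho_0)$ it is therefore a finite union of smooth graphs, and these satisfy the stated bound.

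By compactness, $f|_{S_\rho(q)}$ has no critical value in $(0,\delta]\cdot L$ for small $\delta$. Ehresmann's theorem gives the last assertion.
\end{proof}
Each $\om_i$ has finite length, so the bound shows that walls occur only for $q\ne0$. A Morse critical point of a face function always produces one, whether or not $f$ is lacunary.

\begin{Proposition}\label{morse}
Let $0\ne q\in\Si\cap B_{r_0}$ and $f_{P,q}(b)\ne0$. Suppose that $b$ is a non-degenerate critical point of $\arg f_{P,q}$ on a level set of $|f_{P,q}|$. Then there are walls at $q$ of every small radius.
\end{Proposition}
\begin{proof}
By the Euler identity, $M=\{|f_P|=|f_P(b)|\}$ is smooth near $b$, and $u=z_{I(P)}$ is a submersion on it. The Morse lemma with parameters gives coordinates $(u,y)$ on $M$ with $\arg f_P=\psi(u)+Q(y)$, where $Q$ is a non-degenerate quadratic form. By Lemma \ref{grad}, $d\psi(q)\ne0$. So for small $\rho$ the maximum of $\psi$ on $\|u-q\|=\rho$ is non-degenerate, and $\arg f_P$ has a non-degenerate critical point on $M\cap\{\|u-q\|=\rho\}$.

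Put $f_t(z)=t^{-d(P)}f(t^Pz)$, a smooth family with $f_0=f_P$. For small $t$ the critical point persists as a critical point $z$ of $\arg f_t$ on
\[
\{|f_t|=|f_P(b)|,\ \|t^Pz-q\|=\rho\}.
\]
Then $t^Pz$ is a critical point of $f|_{S_\rho(q)}$, at which $|f|=t^{d(P)}|f_P(b)|\to0$.
\end{proof}

\subsection{The spherical fibration}
We say that the two fibrations at $q$ are \emph{equivalent} if there is a diffeomorphism, preserving $f/|f|$, from $S^G_\rho(q)\setminus V$ to $\operatorname{Int}B^G_\rho(q)\cap\{|f|=\delta\}$.

\begin{Theorem}[Spherical Milnor fibration]\label{sphere}
Let $f$ be strongly non-degenerate.
\begin{enumerate}
\item Assume {\rm(a)--(c)}. At every $q\in V\cap B_r$ with $D(q)=\emptyset$, property {\rm(S)} holds and the two fibrations are equivalent. This includes the origin. If $f$ is locally tame, it includes every point of $V$ near the origin.
\item If $n=2$, then {\rm(S)} holds at all points of $V$ near the origin if and only if $f$ is locally tame.
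\end{enumerate}
\end{Theorem}
\begin{proof}
(1) We first show that near $q$
\begin{equation}\label{BL}
\|z-q\|\,\si(z)\ge c_1|f(z)|,\qquad c_1>0.
\end{equation}
For $q=0$ this follows from \eqref{ineq}, and for $q\notin\Si$ from $\si(q)>0$. Let $0\ne q\in\Si\cap\C^{*I}$. Since $D(q)=\emptyset$, the proof of Lemma \ref{grad}, applied to curves ending at $q$, gives $\sum_{j\notin I}|z_j|\,\|\nabla_jh_\al\|\ge c_1N$ near $q$. This implies \eqref{BL}.

Fix $m$. We claim that for $z\notin V$ near $q$,
\begin{equation}\label{sign}
\ip{\nabla h_\al}{z-q}\ge m^{-2}\|\nabla h_\al\|\,\|z-q\|\quad\Longrightarrow\quad h_\al(z)>0.
\end{equation}
Otherwise there are analytic curves $z(t)\to q$ and $\al(t)$ satisfying the left side, with $f\ne0$ and $h_\al\le0$. The vectors $\dot z$ and $z-q$ have the same limit direction, and $\|\dot z\|\asymp\|z-q\|/t$. So \eqref{BL} gives $\ip{\nabla h_\al}{\dot z}\ge c_2|f|/t$ with $c_2>0$. On the other hand, with $\om=f/|f|$,
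\[
\ip{\nabla h_\al}{\dot z}=h_\al\,\frac{d}{dt}\log|f|+|f|\,\Re(\bar\al\dot\om)\le|f|\,|\dot\om|.
\]
As $\om(t)$ is analytic at $t=0$, this is a contradiction.

The rest is Milnor's flow argument \cite{Milnor}; for the role of the sign in \eqref{sign} compare \cite{AR}. Let $G\in\cG_m$, let $\rho$ be small, and put $B=B^G_\rho(q)$, $S=\partial B$. At each $z\in B\setminus V$ there is a vector $v$ with
\[
df(v)=f(z),\qquad\ip{v}{G(z-q)}>0.
\]
Indeed, take any $v$ with $df(v)=f(z)$. If $G(z-q)$ is not normal to the fiber, correct $v$ by a vector tangent to the fiber. Otherwise $G(z-q)=\kappa\nabla h_\al$ with $\kappa>0$, and $\ip{v}{G(z-q)}=\kappa h_\al(z)>0$ by \eqref{sign}.

A partition of unity gives a vector field with both properties. Its flow multiplies $f$ by $e^t$ and crosses $S$ transversely outward. Hence it carries $B\cap\{|f|=\delta\}$ diffeomorphically onto $S\cap\{|f|\ge\delta\}$, preserving $f/|f|$. By (T), for small $\delta$ the map $f$ is a proper submersion from $S\cap\{0<|f|\le2\delta\}$ to the punctured disk. Lifting the radial field identifies this set with $(S\cap\{|f|=\delta\})\times(0,2\delta]$ over $S^1$. Shrinking this collar identifies $S\setminus V$ with $S\cap\{|f|>\delta\}$ over $S^1$. This proves the equivalence, and with it (S).

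(2) By (1) and Theorem \ref{main}, tameness is sufficient. Suppose that $f_{P,q}$ has critical points for arbitrarily small $q$, say with $P=(0,1)$ and $q=(q_1,0)$.

We may assume that the critical value is non-zero. Indeed, for $0<|z_1|<r_0$ the set $\{f_P=0,\ |z_2|=1\}$ is a smooth semialgebraic curve, on which $|z_1|$ has finitely many critical values. So for small $q_1$, the restriction of $f_P$ to the torus $\{|z_1|=|q_1|,\ |z_2|=1\}$ is a local diffeomorphism at its zeros. Put $\theta_2=\arg z_2$. The Jacobian of $f_P$ in $z_2$ is a positive multiple of $\Im(\bar f_P\,\partial f_P/\partial\theta_2)$. This function takes both signs on a small punctured disk about such a zero. Hence it vanishes at a point of the torus where $f_P\ne0$.

So let $b=(q_1,b_2)$ be a critical point of $f_{P,q}$ with $f_P(b)\ne0$. By the Euler identity $\nabla_2\arg f_P(b)=0$, and by Lemma \ref{grad} $\nabla_1\arg f_P(b)\ne0$. Let $f_t$ be as in the proof of Proposition \ref{morse}, and put $z(t)=q+t(w,b_2)$ with $w\in\C$. Then
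\[
\nabla\arg f(z(t))=(\nabla_1\arg f_t,\ t^{-1}\nabla_2\arg f_t)(q_1+tw,b_2)
\]
is bounded. Its inner product with $(w,b_2)$ is $\frac{d}{dt}\arg f_t(q_1+tw,b_2)$. This tends to $\ip{\nabla_1\arg f_P(b)}{w}$ plus a constant independent of $w$. Choose $w$ so that the limit is positive. By \eqref{matrix} there is $m$ such that, for all small $t>0$, the point $z(t)$ is critical for $f/|f|$ on some $S^G_\rho(q)$ with $G\in\cG_m$. So (S) fails at $q$.
\end{proof}

\section{The $a_f$-condition and boundary stability}
In this section $f$ is any strongly non-degenerate mixed polynomial.

\subsection{The $a_f$-condition}
When one argument is considered at a time, no tameness is needed.

\begin{Proposition}
For each $\om_0\in S^1$ there is a Whitney stratification of $V\cap B_{r_0}$ which satisfies the $a_f$-condition along all sequences with $f/|f|\to\om_0$.
\end{Proposition}
\begin{proof}
Apply Lemmas \ref{key} and \ref{strat} to $Z=E_{r_0}\cap\{\om=\om_0\}$.
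\end{proof}

Oka uses the canonical stratification of $V$, whose strata are the sets $V\cap\C^{*I}$. It satisfies the $a_f$-condition at $0$, and also outside $\Si$, where $f$ is a submersion. The next statement recovers \cite[Theorem 20]{Oka} and adds a converse.

\begin{Proposition}\label{can}
The canonical stratification satisfies the $a_f$-condition at a point $0\ne q\in\Si\cap B_{r_0}$ if and only if $\si/N\to\infty$ as $z\to q$ outside $\Si$. This holds if $D(q)=\emptyset$. For lacunary $f$ it holds only in that case.
\end{Proposition}
\begin{proof}
Let $q\in\C^{*I}$, and let $\nabla_Ih_\al$ be the component of the gradient along $\C^{*I}$. Near $q$ we have
\[
\|\nabla_Ih_\al\|\le CN,\qquad cN\le\|z_I\|\,\|\nabla_Ih_\al\|+\|z-z_I\|\,\|\nabla h_\al\|,
\]
the second inequality by \eqref{ineq}. Hence, along a sequence tending to $q$, $\|\nabla_Ih_\al\|/\|\nabla h_\al\|\to0$ if and only if $N/\|\nabla h_\al\|\to0$. Since $V$ is nowhere dense, the first assertion follows.

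If $\si/N\not\to\infty$, then $\nabla h_\al=O(N)$ along some curves as in \eqref{exp} with $z(0)=q$, and $b$ is a critical point of $f_{P,q}$. The converse for lacunary $f$ is \eqref{lac}.
\end{proof}

\subsection{Boundary stability}
Put $F_\om=\{z\in B_r\setminus V\mid f/|f|=\om\}$. The boundary is \emph{stable} if $\overline{F_\om}\supset V\cap B_r$ for all $\om$ \cite[Definition 12]{Oka}.

\begin{Theorem}\label{boundary}
The closure of $F_\om$ contains $0$ and $(V\setminus\Si)\cap B_r$. It contains a point $q\in\Si\cap B_r$ if and only if some $f_{P,q}$ takes a value in $\R_{\ge0}\,\om$.

Consequently the boundary is stable if and only if, for every $0\ne q\in\Si\cap B_r$, the union of the images of the $f_{P,q}$ contains $0$ or equals $\C^*$. Conditions {\rm(a)--(c)} imply stability.
\end{Theorem}
\begin{proof}
At the points of $V\setminus\Si$ the map $f$ is a submersion, so these lie in $\overline{F_\om}$.

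Let $q\in\Si\cap\overline{F_\om}$. By density there is a curve in $\C^{*n}\setminus V$ ending at $q$ along which $f/|f|\to\om$. Then \eqref{exp} gives $f_P(b)\in\R_{\ge0}\,\om$.

Conversely, let $f_{P,q}(b)\in\R_{\ge0}\,\om$. By Lemma \ref{grad}, $f_P$ is a submersion near $b$. So there are points $b'$ arbitrarily near $b$ with $f_P(b')\in\R_{>0}\,\om$. The implicit function theorem gives $z(t)\to b'$ with $t^{-d(P)}f(t^Pz(t))=f_P(b')$. The points $t^Pz(t)$ lie in $F_\om$ and tend to $b'_{I(P)}$, which is arbitrarily near $q$. Hence $q\in\overline{F_\om}$.

For $q=0$, take $P$ such that $\Delta(P)$ is a vertex. If $f_P$ has no zero in $\C^{*n}$, then $f_P/|f_P|$ is a submersion which does not depend on the $|z_j|$. It therefore maps the compact torus onto $S^1$. In either case $0\in\overline{F_\om}$.

Finally, under (T) at $q$ the tubular fibration has non-empty total space, so all its fibers are non-empty. Thus every $F_\om$ meets every small ball about $q$.
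\end{proof}

\section{Applications and examples}
\subsection{Coverings of holomorphic functions}
Let $\vphi(z)=(z_j^{a_j}\bar z_j^{b_j})_j$ with $a_j>b_j\ge0$. Oka treats the pull-back of a locally tame holomorphic function \cite[\S4.1]{Oka}. Tameness can be omitted, and mixed terms can be added.

\begin{Proposition}
Let $g$ be a Newton non-degenerate holomorphic polynomial with $g(0)=0$. Let $f$ be the sum of $g\circ\vphi$ and any mixed polynomial with exponents in the interior of $\Gamma_+(g\circ\vphi)$. Then $f$ satisfies {\rm(a)--(d)} for small $r$, and its boundary is stable.
\end{Proposition}
\begin{proof}
We have $f_P=g_{P'}\circ\vphi$ with $p_j'=(a_j+b_j)p_j$, and $\vphi$ is a local diffeomorphism of each factor $\C^*$. So $f$ is strongly non-degenerate. Each $g_{P',q}$ is holomorphic and weighted homogeneous of positive degree, so its only possible critical value is $0$. Thus $D_r\subset\{0\}$.
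\end{proof}
For instance, $g=z_1z_4^2+z_2z_4z_5+z_3z_5^2$ is non-degenerate but not locally tame: take $P=(0,0,0,1,1)$ and $q_2^2=4q_1q_3$.

\subsection{Polar weighted homogeneous polynomials}
Massey \cite{Massey} derives the tubular fibration from the inequality in the next statement. In the presence of a circle action it is also necessary. No non-degeneracy is assumed here.

\begin{Proposition}
Suppose that $f(\zeta^{w_1}z_1,\dots,\zeta^{w_n}z_n)=\zeta^df(z)$ for all $\zeta\in S^1$, with integers $w_j$ and $d\ne0$. Then {\rm(a)} holds for small $r$ if and only if {\rm(b)} does, and if and only if $\si\ge C|f|^\theta$ near $0$ for some $C>0$ and $\theta<1$.
\end{Proposition}
\begin{proof}
Differentiating along the orbits gives $\|\nabla h_\al\|\ge c_1|\Im(\bar\al f)|$ near $0$. The \L ojasiewicz gradient inequality gives $\|\nabla h_\al\|\ge c_2|h_\al|$ near $0$ for $\al=1$, and the isometric action transports it to every $\al$. So \eqref{weak} holds and Proposition \ref{abc} applies.

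The set $K_r$ is invariant under rotation, so it is finite only if it is empty. It is empty exactly when $|f|/\si$, extended by $0$ on $V$, is continuous on $B_r$. By the \L ojasiewicz inequality for continuous semialgebraic functions \cite{BCR}, this holds for small $r$ exactly when $|f|/\si\le C'|f|^\varepsilon$ near $0$ for some $C',\varepsilon>0$.
\end{proof}

\subsection{Examples}
\begin{Example}\label{ex1}
For $\tau\ge2$ let
\[
f=z_1^4z_2\bigl(\tau|z_1z_2|^2+z_2^2\,\Re(z_1^2)\bigr).
\]
It is homogeneous in each variable and has no zero in $\C^{*2}$. Put $\theta_j=\arg z_j$ and $u=e^{2i\theta_2}\cos2\theta_1$. Then $\arg f=4\theta_1+\theta_2+\arg(\tau+u)$, and $f$ is critical in $z_j$ exactly where $\partial\arg f/\partial\theta_j=0$. We have
\[
\frac{\partial\arg f}{\partial\theta_1}\ge4-\frac2{\tau-1}>0,\qquad
\frac{\partial\arg f}{\partial\theta_2}=1+2\Re\frac{u}{\tau+u}\ge\frac{\tau-3|u|}{\tau-|u|},
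\]
with equality on the right exactly when $u=-|u|$. So $f$ is strongly non-degenerate. Its boundary is stable by Theorem \ref{boundary}, because $\arg f$ has non-zero degree in each $\theta_j$.
\begin{itemize}
\item For $\tau>3$, $f$ is locally tame.
\item For $\tau=3$, the critical points are given by $u=-1$, and $K_r=\{\pm1,\pm i\}$. So $f$ is Thom regular and (T) holds everywhere near $0$. But $f$ is not locally tame, the canonical stratification fails the $a_f$-condition by Proposition \ref{can}, and Massey's inequality fails.
\item For $2\le\tau<3$, there is a smooth branch $\theta_2(\theta_1)$ of critical points. Along it the derivative of $\arg f$ equals $\partial\arg f/\partial\theta_1>0$. So $K_r$ is infinite and $f$ is not Thom regular, although its boundary is stable.
\end{itemize}
\end{Example}

\begin{Example}\label{ex2}
For $\varepsilon=0,1$ let
\[
g_\varepsilon=z_3\bigl(z_1|z_1|^2+|z_2|^8+\varepsilon\,z_1|z_2|^6|z_3|^2\bigr).
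\]
The exponent $(1,6,3)$ lies in the interior of $\Gamma_+(g_0)$. So $g_0$ and $g_1$ have the same face function on every proper face, compact or not. They are strongly non-degenerate, since on $\C^{*3}$ each compact face function is a local diffeomorphism in $z_1$ or in $z_3$.

For $g_0$, at the point $(0,z_2,z_3)$ and with $\al=iz_3/|z_3|$, we have $\|\nabla h_\al\|=|g_0|/|z_3|$. Letting $z_2\to0$ gives $K_r=S^1$.

For $g_1$, put $M=|z_1|^2+|z_2|^6|z_3|^2$. The real derivative of $z_1M$ in $z_1$ is symmetric, with eigenvalues $M$ and $M+2|z_1|^2$. Hence
\[
\si\ge|z_3|M,\qquad |g_1|\le|z_3|M\bigl(|z_1|+|z_2/z_3|^2\bigr),
\]
and $K(q)=\emptyset$ at the non-zero points of the $z_3$-axis. The other points of $\Si$ have $q_3=0$. There the face functions are complex linear in $z_3$, so $D(q)\subset\{0\}$. By Lemma \ref{KD}, $K_r=\emptyset$.

Thus $g_1$ satisfies (a)--(c) and $g_0$ does not. In particular the lacunarity assumption in Theorem \ref{main} cannot be dropped.
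\end{Example}

\begin{Remark}
Our proof that (a) implies (b) uses the uniformity in $G$ which is part of (T). For round spheres alone we prove only Theorem \ref{walls} and the obstruction of Proposition \ref{morse}. We do not have a necessary and sufficient condition for (S) at all points when $n\ge3$.
\end{Remark}

\end{document}
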